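\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\widetilde{O}}

\title{A Simple Algorithm for Size-3 Set Cover for Rectangles\\
and Rectilinear Discrete 3-Center in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the problem of covering $n$ points in the plane by three out of $n$ given axis-aligned rectangles, for which Chan, He, and Yu (ICALP'23) found the first subquadratic algorithms. One two-step algorithm with a short proof gives the following:
\begin{itemize}
\item We reprove their main algorithmic result, that \emph{rectilinear discrete 3-center} in 2D can be solved in $\OO(n^{3/2})$ time.
\item We obtain the same $\OO(n^{3/2})$ bound for size-3 set cover with arbitrary \emph{weighted} rectangles. This improves their bounds of $\OO(n^{8/5})$ for weighted unit squares, $\OO(n^{5/3})$ for unweighted rectangles, and $\OO(n^{7/4})$ for weighted rectangles.
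\end{itemize}
The algorithm is deterministic, and its only data structure is the range tree.
\end{abstract}

\section{Introduction}

\subsection{The discrete 3-center problem}

In the \emph{rectilinear discrete $k$-center} problem, the input is a set $P$ of $n$ points, and the task is to choose $k$ of them so that the largest $L_\infty$ distance from a point of $P$ to its nearest chosen point is as small as possible. We consider only the plane.

If the centers may be placed anywhere, linear time suffices for $k=3$, as shown by Sharir and Welzl in SoCG'96~\cite{SW}. The discrete problem with $k=2$ takes $\OO(n)$ time\footnote{We write $\OO(\cdot)$ to suppress factors polylogarithmic in $n$.} \cite{BS,KKS}. For the discrete problem with $k=3$, the near-quadratic barrier was broken in ICALP'23 by Chan, He, and Yu~\cite{CHY}, whose algorithm runs in $\OO(n^{3/2})$ time.

\subsection{The size-3 geometric set cover problem}

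Testing a given radius is a special case of \emph{size-3 set cover for rectangles}. Here we are given a set $P$ of $n$ points and a set $R$ of $n$ rectangles, possibly weighted, and we seek a cheapest triple of rectangles whose union contains $P$.\footnote{Rectangles and halfplanes are always axis-aligned. Rectangles are closed and may be degenerate; unbounded ones can be clipped to a large box. Weights are arbitrary reals, and we make no general position assumption. A \emph{triple} consists of three distinct members of $R$. To allow repetitions, take three copies of each rectangle. To allow fewer than three rectangles, add two rectangles of weight zero that miss $P$.}

Chan, He, and Yu reach their 3-center bound in stages. They start with an $\OO(n^{16/9})$-time algorithm for set cover. It lays down a grid, guesses the rows and columns of eight edges of the solution, sorts the grid cells into three types, and distributes the cells among the three rectangles by following the boundary of their union. They then go through the possible configurations of three unit squares to save some guesses, and count maximal points in a grid to save one more. Other refinements handle general rectangles, and the outcome is the four different exponents in Table~\ref{tbl}. We know of no later simplification or improvement.

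\begin{question}\label{q}
Does the $\OO(n^{3/2})$ bound have a direct proof? Does it need the rectangles to be congruent squares, or to be unweighted?
\end{question}

\subsection{New results}

\paragraph{New algorithm.}
We give a direct proof that uses neither restriction. Theorem~\ref{thm:main} solves weighted size-3 set cover for rectangles in $\OO(n^{3/2})$ time, and Corollary~\ref{cor:center} deduces the 3-center bound. Together they imply all the algorithmic theorems in Sections 2--3 of~\cite{CHY}. The conditional lower bounds in that paper are separate results, which we do not reprove.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
problem & Chan, He, and Yu~\cite{CHY} & this paper\\\hline
rectilinear discrete 3-center & $\OO(n^{3/2})$ & $\OO(n^{3/2})$\\\hline
cover by 3 unweighted unit squares & $\OO(n^{3/2})$ & $\OO(n^{3/2})$\\
cover by 3 weighted unit squares & $\OO(n^{8/5})$ & $\OO(n^{3/2})$ \textbf{(new)}\\
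cover by 3 unweighted rectangles & $\OO(n^{5/3})$ & $\OO(n^{3/2})$ \textbf{(new)}\\
cover by 3 weighted rectangles & $\OO(n^{7/4})$ & $\OO(n^{3/2})$ \textbf{(new)}\\\hline
\end{tabular}
\caption{Earlier and present running times in $\R^2$.}\label{tbl}
\end{table}

\paragraph{Techniques.}
Several ingredients come from~\cite{CHY}: completing a pair of rectangles by range searching, trying all pairs that share a row or column of a grid, and treating two disjoint rectangles by guessing a grid line between them. The use of such grids goes back to Chan's work on small independent sets of boxes~\cite{Chan}. We also use the familiar observation that one of three covering rectangles contains two of the four extreme points of $P$ (see \cite{SW,CHY}).

The new ingredient is Lemma~\ref{lem:key}. We attach to each rectangle at most 20 \emph{key lines}, determined by that rectangle and $P$ alone. In a cover by three pairwise intersecting rectangles, any side of one rectangle can be pushed inward to a key line of one of the other two without uncovering a point. The rectangle with two extreme points has only two sides that matter. We recover one of them by guessing a rectangle, and the other by guessing a single line of a grid built from the key lines.

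This replaces the hardest part of the earlier proof. We do not classify or assign grid cells, list configurations, or count maximal points.

\section{An $\OO(n^{3/2})$-Time Algorithm for Size-3 Set Cover for Rectangles in $\R^2$}

We first record the range searching that we need. It is a small variant of the routine in~\cite{CHY}.

\begin{lemma}\label{lem:ds}
We can preprocess $P$ and $R$ in $\OO(n)$ time so that, for any Boolean combination $X$ of $O(1)$ halfplanes, each of the following can be found (or reported not to exist) in $\OO(1)$ time:
\begin{enumerate}
\item[(i)] the bounding box of $P\cap X$;
\item[(ii)] a cheapest rectangle of $R$ containing $P\cap X$, with up to two specified rectangles excluded.
\end{enumerate}
\end{lemma}

\begin{proof}
A range tree on $n$ points in a constant dimension can be built in $\OO(n)$ time. It has canonical subsets of total size $\OO(n)$, and in $\OO(1)$ time it expresses the points in any orthogonal range as a union of $\OO(1)$ of these subsets \cite[Chapter~5]{BCKO}.

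For (i), store the bounding box of each canonical subset of $P$, and split $X$ into $O(1)$ orthogonal ranges. For (ii), view each rectangle as a point in $\R^4$, and store the three cheapest members of each canonical subset of $R$. The rectangles containing $P\cap X$ are those containing its bounding box (or all of $R$, if $P\cap X$ is empty), and they form an orthogonal range in $\R^4$.
\end{proof}

The complement of a rectangle $r$ is the union of four open halfplanes, lying to its left, to its right, below it, and above it. Call these the \emph{outer halfplanes} of $r$. The \emph{key lines} of $r$ are
\begin{itemize}
\item the four lines through the sides of $r$, and
\item for each outer halfplane $h$ of $r$ that meets $P$, the four lines through the sides of the bounding box of $P\cap h$.
\end{itemize}
There are at most 20 of them, and Lemma~\ref{lem:ds} finds them in $\OO(1)$ time. A \emph{key halfplane} of $r$ is a closed halfplane bounded by one of its key lines.

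\begin{lemma}\label{lem:key}
Let $a,b,c$ be pairwise intersecting rectangles that cover $P$, and let $D=P\setminus(b\cup c)$. For every closed halfplane $A\supseteq a$, there is a key halfplane $K$ of $b$ or of $c$ with $D\subseteq K\subseteq A$.
\end{lemma}

\begin{proof}
By symmetry, let $A=\{y\le t\}$. Let $\beta$ be the height of the higher of the bottom sides of $b$ and $c$. Both rectangles meet $a$, so $\beta\le t$. If no point of $D$ is higher than $\beta$, take $K=\{y\le\beta\}$.

Otherwise, let $p$ be a highest point of $D$. It lies in an outer halfplane $h_b$ of $b$ and in an outer halfplane $h_c$ of $c$. Since $p_y>\beta$, neither halfplane is the one below its rectangle. We choose $h\in\{h_b,h_c\}$ so that
\begin{equation}\label{eq:h}
h\cap\{y\ge p_y\}\ \subseteq\ h_b\cap h_c .
\end{equation}
If one of $h_b,h_c$ is the halfplane above its rectangle, then it contains $\{y\ge p_y\}$, and we let $h$ be the other one. If not, both have vertical boundaries. They cannot face opposite ways, since the vertical line through $p$ would then separate $b$ from $c$. So they are nested, and we let $h$ be the smaller one.

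Let $q$ be a highest point of $P\cap h$, so that $K=\{y\le q_y\}$ is a key halfplane of $b$ or of $c$. Since $p\in h$, we have $q_y\ge p_y$, and thus $D\subseteq K$. By~\eqref{eq:h}, the point $q$ is outside both $b$ and $c$. Hence $q\in a$, and thus $K\subseteq A$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $P$ be a set of $n$ points and $R$ a set of $n$ weighted rectangles in $\R^2$. In $\OO(n^{3/2})$ deterministic time, we can compute a cheapest triple of $R$ that covers $P$, or determine that no triple does.
\end{theorem}

\begin{proof}
List the vertical key lines of all the rectangles, each labeled by its owner, and keep duplicates. Sort the list and cut it into $O(\sqrt n)$ groups of $O(\sqrt n)$ consecutive entries. Call the first line of each group a \emph{grid line}. Do the same with the horizontal key lines. A \emph{grid halfplane} is a closed halfplane bounded by a grid line.

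Two distinct rectangles are \emph{close} if they own entries in a common group. The grid has the following property:
\begin{quote}
$(*)$\ \ If distinct rectangles $r$ and $r'$ are not close, then there is a grid line between any key line of $r$ and any parallel key line of $r'$ (possibly equal to one or both).
\end{quote}
Indeed, the two entries are in different groups, and we can take the first line of the later group.

\paragraph{The algorithm.}
To \emph{complete} a pair $\{r,r'\}$, we find a cheapest third rectangle containing $P\setminus(r\cup r')$ and, if there is one, record the resulting triple.

\begin{description}
\item[Step 1.] Complete every close pair.

\item[Step 2.] For each $r\in R$, each grid halfplane $G$, and each $K$ that is either a key halfplane of $r$ or the whole plane, find a cheapest rectangle $r'\ne r$ containing
\[ S=(P\setminus r)\cap G\cap K. \]
If there is one, complete $\{r,r'\}$.
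\end{description}
Output a cheapest recorded triple, or report that nothing was recorded.

Step~1 examines $O(n)$ pairs in each of $O(\sqrt n)$ groups. Step~2 has $n\cdot O(\sqrt n)\cdot O(1)$ iterations. By Lemma~\ref{lem:ds}, the total time is $\OO(n^{3/2})$.

\paragraph{Correctness.}
Every recorded triple covers $P$. Suppose that a cover exists, and fix an optimal triple. If two of its members are close, Step~1 records an optimal triple. So assume that $(*)$ applies to every two of its members.

It suffices to name the members $a,b,c$ in some order and find an iteration of Step~2 with $r=c$ in which
\begin{equation}\label{eq:S}
P\setminus(b\cup c)\ \subseteq\ S\ \subseteq\ a .
\end{equation}
In such an iteration, $r'$ exists and costs no more than $a$. Either $r'=b$, or $\{r',b,c\}$ is itself an optimal triple. In both situations $\{c,r'\}$ is part of an optimal triple, so completing it records an optimal triple. There are two cases.

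\begin{itemize}
\item \textsc{Case I:} Two members, $a$ and $b$, are disjoint.

Their projections onto one of the axes are disjoint, so their facing sides lie on two different parallel key lines. By $(*)$, some grid line is between these two lines. It differs from at least one of them, say the one belonging to $b$. It therefore bounds a grid halfplane $G$ that contains $a$ and misses $b$. With $K=\R^2$ we get $S=P\setminus(b\cup c)$, and \eqref{eq:S} holds.

\item \textsc{Case II:} The three members intersect pairwise.

Choose an extreme point of $P$ in each of the four axis directions. One member, $a$, contains the chosen points for two of the directions. So two of the four closed halfplanes that define $a$ contain all of $P$. If $A$ and $A'$ are the other two, then $P\cap A\cap A'\subseteq a$.

Let $D=P\setminus(b\cup c)$. Lemma~\ref{lem:key} gives key halfplanes $K$ and $K'$, each belonging to $b$ or to $c$, with
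\[ D\subseteq K\subseteq A \qquad\text{and}\qquad D\subseteq K'\subseteq A'. \]
Name $b$ and $c$ so that $K$ belongs to $c$. Since $A'$ is a key halfplane of $a$ and $K'$ is a key halfplane of another member, $(*)$ gives a grid halfplane $G$ with $K'\subseteq G\subseteq A'$. Then
\[ D\ \subseteq\ (P\setminus c)\cap G\cap K\ \subseteq\ P\cap A'\cap A\ \subseteq\ a, \]
which is \eqref{eq:S}.\qedhere
\end{itemize}
\end{proof}

\section{Rectilinear Discrete 3-Center in $\R^2$}

As in~\cite{CHY}, we pass from decision to optimization by a result of Frederickson and Johnson~\cite{FJ}: given lists $X$ and $Y$ of $m$ reals each and a rank $i$, the $i$-th smallest of the $m^2$ sums $x+y$ with $x\in X$ and $y\in Y$ can be found in $O(m\log m)$ deterministic time.

\begin{corollary}\label{cor:center}
Rectilinear discrete 3-center for $n$ points in $\R^2$ is solvable in $\OO(n^{3/2})$ deterministic time. The same holds if the centers must come from a second set of $n$ points.
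\end{corollary}

\begin{proof}
A radius $\rho\ge 0$ is feasible iff three of the squares of side $2\rho$ around the candidate centers cover $P$. Theorem~\ref{thm:main}, with all weights zero, tests this and returns the centers. Feasibility is monotone in $\rho$.

The optimal radius is the $L_\infty$ distance between two input points. It therefore has the form $z-z'$, where $z$ and $z'$ belong to the list $Z$ of all $O(n)$ input coordinates. Binary search over the ranks of these differences, regarding negative values as infeasible. Each of the $O(\log n)$ rounds needs one selection with $X=Z$ and $Y=-Z$, and at most one feasibility test.
\end{proof}

\section{Additional Remarks}

The algorithm needs only $\OO(n)$ space, since it is enough to keep the best triple seen so far.

Chan, He, and Yu also reduce the minimum-weight triangle problem on a graph with $m$ edges to size-3 set cover with $O(m)$ weighted unit squares. From this they infer an $\Omega(n^{3/2-\delta})$ lower bound under the APSP Hypothesis, and Theorem~\ref{thm:main} meets that exponent. However, a recent preprint of Alman and Vassilevska Williams~\cite{AV} refutes the hypothesis, so we do not claim that $3/2$ is optimal. The reduction still shows that any smaller exponent in Theorem~\ref{thm:main} would give a truly subcubic algorithm for minimum-weight triangle.

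\section{Conclusions}

One algorithm now handles all five problems in Table~\ref{tbl} in $\OO(n^{3/2})$ time. We leave two questions:
\begin{itemize}
\item Can three-dimensional boxes be handled in subquadratic time? For rectilinear discrete 3-center, this was already asked in~\cite{CHY}. Our proof of Lemma~\ref{lem:key} does not extend, because in $\R^3$ the halfspaces $h_b$ and $h_c$ may have vertical boundaries that are not parallel.
\item How far can the exponent be lowered in the unweighted case? We have made no use of fast matrix multiplication.
\end{itemize}

\begin{thebibliography}{9}

\bibitem{AV}
J.~Alman and V.~Vassilevska Williams.
Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs.
arXiv:2610.06783, 2026.

\bibitem{BCKO}
M.~de Berg, O.~Cheong, M.~van Kreveld, and M.~Overmars.
\emph{Computational Geometry: Algorithms and Applications}.
Springer, 3rd edition, 2008.

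\bibitem{BS}
S.~Bespamyatnikh and M.~Segal.
Rectilinear static and dynamic discrete 2-center problems.
In \emph{Proc.\ WADS}, 1999.

\bibitem{Chan}
T.~M. Chan.
Finding triangles and other small subgraphs in geometric intersection graphs.
In \emph{Proc.\ SODA}, 2023. arXiv:2211.05345.

\bibitem{CHY}
T.~M. Chan, Q.~He, and Y.~Yu.
On the fine-grained complexity of small-size geometric set cover and discrete $k$-center for small $k$.
In \emph{Proc.\ ICALP}, article 34, 2023. Section numbers refer to arXiv:2305.01892.

\bibitem{FJ}
G.~N. Frederickson and D.~B. Johnson.
The complexity of selection and ranking in $X+Y$ and matrices with sorted columns.
\emph{J.\ Comput.\ Syst.\ Sci.}, 24(2):197--208, 1982.

\bibitem{KKS}
M.~J. Katz, K.~Kedem, and M.~Segal.
Discrete rectilinear 2-center problems.
\emph{Comput.\ Geom.}, 15(4):203--214, 2000.

\bibitem{SW}
M.~Sharir and E.~Welzl.
Rectilinear and polygonal $p$-piercing and $p$-center problems.
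In \emph{Proc.\ SoCG}, 1996.

\end{thebibliography}
\end{document}
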